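\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,xspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pd}{\tilde d}
\newcommand{\Nreg}{N_{\mathrm{reg}}}
\newcommand{\RG}{\textsf{Recency-Greedy}\xspace}
\newcommand{\LG}{\textsf{Local-Greedy}\xspace}

\title{Tight Bounds for Nonclairvoyant Joint Replenishment with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonclairvoyant Joint Replenishment Problem with Deadlines (JRP-D)
when every request comes with a predicted deadline. The best known competitive
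ratio, due to Dinitz, Fineman and Umboh, is
$O(\min(\eta^{1/3}\log^{2/3}n,\sqrt\eta,\sqrt n))$, where $n$ is the number of
items and $\eta$ is the number of instantaneous item inversions in the
predictions. Against unrestricted algorithms, the best known lower bound is
$\Omega(\eta^{1/4})$.

We show that the optimal competitive ratio is
\[
  \Theta\bigl(\min(n^{1/2},\ \eta^{1/3},\ H^{1/4},\ M^{1/5})\bigr),
\]
where $H$ and $M$ count the inverted pairs of items and of requests over the
whole input. The upper bound is achieved by one deterministic algorithm that is
not told any of the three errors. The lower bound holds for all randomized
algorithms. The $H^{1/4}$ bound gets around an $\Omega(H^{1/3})$ barrier for
semi-memoryless algorithms by keeping a move-to-front list of the items that
have forced a service. The bounds in $n$, $\eta$ and $H$ extend to general
delay functions.
\end{abstract}

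\section{Introduction}

In the Joint Replenishment Problem (JRP), requests for $n$ items arrive over
time and are served in batches. A service pays a fixed \emph{joint ordering
cost}, and an \emph{item ordering cost} for each distinct item it contains.
Waiting makes larger batches possible, but it is penalized. In the general
problem each request accumulates a delay cost. In JRP with deadlines (JRP-D),
each request has a time by which it must be served.

\paragraph{Nonclairvoyance vs Clairvoyance.}
A \emph{clairvoyant} online algorithm learns the deadline or delay function of
a request on arrival. Constant ratios are then possible: $3$ for general
delay~\cite{BKLMS08}, and $2$, which is optimal for deterministic algorithms,
for deadlines~\cite{BBCJNS14}. A \emph{nonclairvoyant} algorithm discovers a
deadline only by reaching it. Here the optimal ratio is $\Theta(\sqrt n)$, with
or without randomization~\cite{AGGP21,LUX23}. See~\cite{Tou23,ELPRU24} for
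nonclairvoyant algorithms with more general service costs.

\paragraph{Predictions for JRP.}
Following the framework of algorithms with predictions~\cite{LV21}, Dinitz,
Fineman and Umboh~\cite{DFU26} interpolate between these two settings by
attaching a predicted deadline to each request. Their paper is the closest to
ours, and we use its model and its error metrics. (Lu~\cite{Lu26} studies
aggregation on a line with a different kind of advice, namely a suggested
solution.)

\subsection*{Error Metrics}
Two requests on different items are \emph{inverted} if their predicted
deadlines are in the wrong order. Inversions are counted in three ways
in~\cite{DFU26}.
\begin{itemize}
\item The number $M$ of \emph{request inversions} counts inverted pairs of
  requests.
\item The number $H$ of \emph{item inversions} counts pairs of items that have
  an inverted pair of requests.
\item The number $\eta$ of \emph{instantaneous item inversions} counts only
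  pairs of items whose inverted requests are both alive at a given time, and
  takes the maximum over time.
\end{itemize}
Thus $\eta\le H\le\min(M,n^2)$. The letter $\eta$ is used for both of the last
two quantities in~\cite{DFU26}. We separate them because their optimal
exponents differ.

The main theorem of~\cite{DFU26} is a ratio of
$O(\min(\eta^{1/3}\log^{2/3}n,\sqrt\eta,\sqrt n))$. The nonclairvoyant lower
bound gives $\Omega(H^{1/4})$, and hence $\Omega(\eta^{1/4})$. A stronger bound
is proved in~\cite{DFU26} for deterministic \emph{semi-memoryless} algorithms,
which forget the past whenever no request is pending, in the \emph{limited
information model}, where the deadline of a request served early is never
revealed. Such an algorithm, if constant-competitive on perfect predictions,
has ratio $\Omega(H^{1/3})$. The open problems listed there include closing the
gap between the exponents $1/3$ and $1/4$, and handling general delay.

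\subsection{Our Results}
We determine the optimal ratio in terms of all of these parameters at once.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for nonclairvoyant JRP-D with predictions,
in the limited information model, whose competitive ratio is
$O(\min(n^{1/2},\eta^{1/3},H^{1/4},M^{1/5}))$.
\end{theorem}

The algorithm does not know $\eta$, $H$ or $M$, the item costs are arbitrary,
and there is no additive term. Theorem~\ref{thm:main} removes the logarithmic
factor from the bound of~\cite{DFU26}, and it is polynomially better in terms
of $H$ and $M$. For example, when $\eta$ and $H$ are both $\Theta(n^{3/2})$,
the ratio drops from $O(\sqrt n)$ to $O(n^{3/8})$. The theorem cannot be
improved for any setting of the parameters.

\begin{theorem}\label{thm:lb}
For all integers $n,\eta,H,M\ge1$ and every randomized online algorithm, there
is an instance with $n$ items, at most $\eta$ instantaneous item inversions, at
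most $H$ item inversions and at most $M$ request inversions, on which
\[
  \E[\ALG]\ \ge\ \tfrac1{16}\min(n^{1/2},\eta^{1/3},H^{1/4},M^{1/5})\cdot\OPT .
\]
This holds even if the algorithm knows the four parameters and sees the
deadlines of already served requests as they pass.
\end{theorem}

So the gap between $1/3$ and $1/4$ closes in opposite directions for the two
metrics. For $\eta$ the answer is $1/3$, with no restriction on the algorithm.
For $H$ it is $1/4$, and the semi-memoryless hypothesis in~\cite{DFU26} cannot
be dropped.

Finally, we define inversions for predicted delay functions in a way that gives
the usual $\eta$ and $H$ on deadline instances, and prove the following.

\begin{theorem}\label{thm:delay}
There is a deterministic algorithm for nonclairvoyant JRP with general delay
and predicted delay functions whose competitive ratio is
$O(\min(n^{1/2},\eta^{1/3},H^{1/4}))$. This is optimal.
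\end{theorem}

\subsubsection{Techniques and Approach}
We start from the algorithm \LG of~\cite{DFU26}. It divides time into phases,
and at each deadline it serves a prefix, in predicted order, of the items that
were pending when the phase began. We keep its phases and its prefix rule. We
also keep the plan of its analysis, which charges \emph{safe} services to the
optimum and \emph{unsafe} ones to inversions. There are three new ingredients.
To describe them, let the joint cost be $1$ and suppose we aim for ratio $k$.

\paragraph{Levels.}
As in~\cite{LUX23,DFU26}, a service forced by an item of cost more than $1/k$
can be charged to that item. A prefix of cost $1$ made of cheaper items has at
least $k$ members. Hence $k$ useless prefixes followed by $k$ further deadlines
exhibit about $k^3$ inversions. The difficulty is that $k$ is unknown.
In~\cite{DFU26} each cost class is run separately, which loses a logarithmic
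factor. We instead let the $j$th service of a phase, forced by item $x$, choose
among all items of cost at most roughly $\max(w_x,1/j)$. A phase with $N$
services then uses only $O(1+\log(N/k))$ relevant thresholds, and their
overhead is absorbed by $N$ itself.

\paragraph{Memory.}
At most $2\sqrt H$ items are inverted with more than $\sqrt H$ others. If we
knew these items, we could ignore their predictions and serve them
nonclairvoyantly at ratio $O(H^{1/4})$. We cannot in general identify them,
because we rarely observe an inversion. However, an item is costly only if it
keeps forcing services. We therefore keep the items in a move-to-front
list~\cite{ST85} and spend part of each service on the front of the list. A
paging-style argument shows that this handles every small set of badly
predicted items simultaneously.

\paragraph{Looking $k$ phases ahead.}
At ratio $k$ we can afford to serve requests up to $k$ phases early. The
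requests that are truly wasted are therefore long-lived, and they create
inversions across phases. This is the source of the exponent $1/5$.

\subsubsection{Lower Bound}
Our instance is a version of the nonclairvoyant lower bound
of~\cite{AGGP21,LUX23}, which~\cite{DFU26} also builds on: in each round, $k$
random requests out of $k^2$ are urgent. We add predictions that are exact for
all the other requests. Only the urgent requests can then cause inversions,
which keeps all three counts small.

\subsection{Paper Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} presents the
algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:delay} treats
general delay, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}.

\section{Preliminaries and Notation}\label{sec:prelim}
We scale costs so that the joint ordering cost is $1$. As in~\cite{DFU26}, item
$i$ has an ordering cost $w_i\in[0,1]$, which we also call its \emph{weight}.
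We write $w(I)=\sum_{i\in I}w_i$. An instance is a finite nonempty set of
requests. Request $q$ has an item $v_q$, an arrival time $a_q$ and a deadline
$d_q\ge a_q$. It is \emph{alive} during $[a_q,d_q]$, and must be served in this
interval. It is \emph{pending} if it has arrived and has not been served. A
service may serve any set of pending requests. If their items form the set $I$,
it \emph{transmits} $I$ and costs $1+w(I)$. We write $\ALG$ and $\OPT$ for the
online and the optimal cost.

\subsection*{Deadline Predictions}
At time $a_q$ the algorithm learns $v_q$ and a prediction $\pd_q$. It learns
$d_q$ at time $d_q$, and only if $q$ is still pending. Arrivals at a given time
are revealed before deadlines at that time. We take the predictions to be
distinct; ties are broken by a fixed rule before inversions are counted. Some
such convention is necessary, since a constant prediction carries no
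information.

\begin{definition}[Inversions~\cite{DFU26}]
Requests $q,q'$ on different items are \emph{inverted} if $d_q<d_{q'}$ and
$\pd_q>\pd_{q'}$. Let $G$ be the graph on the items that has an edge
$\{v_q,v_{q'}\}$ for each inverted pair $q,q'$. Let $G_t$ be the subgraph given
by the inverted pairs in which both requests are alive at time $t$. Then $M$ is
the number of inverted pairs, $H=|E(G)|$, and $\eta=\max_t|E(G_t)|$. Each of
these is replaced by $1$ if it is $0$.
\end{definition}

\section{Main Upper Bound: the \RG Algorithm}\label{sec:upper}

\paragraph{Algorithm description.}
\RG (Algorithm~\ref{alg}) makes a service only when a pending request reaches
its deadline. That request is the \emph{triggering request}, and its item is
the \emph{trigger}. Simultaneous deadlines are handled one at a time, latest
arrival first. A new phase begins when the triggering request arrived after the
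start of the current phase.

Let $s_1<\dots<s_P$ be the start times of the phases. Put $s_0=-\infty$, and
$s_p=\infty$ for $p>P$. The \emph{batch} $S_{p,i}$ is the set of requests on
item $i$ that are pending when phase $p$ begins. Let $A_p$ be the set of items
with a nonempty batch. For a set $S$ of requests on one item, put
$d_S=\min_{q\in S}d_q$ and $\pd_S=\min_{q\in S}\pd_q$. The \emph{predicted
order} of phase $p$ sorts $A_p$ by increasing $\pd_{S_{p,i}}$. The algorithm
also keeps a list $L$ of all items, which is never reset. We write $L_p$ for
its state when phase $p$ begins.

The \emph{unit prefix} of an ordered set of items is its shortest prefix of
weight at least $1$, or the whole set if there is no such prefix. Each service
transmits the trigger and two unit prefixes.

\begin{algorithm}[ht]
\algblockdefx[W]{When}{EndWhen}[1]{\textbf{when} #1:}{\textbf{end when}}
\caption{\RG}\label{alg}
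\begin{algorithmic}[1]
\State $s\gets-\infty$; \ $L\gets$ the items in any order
\When{a pending request $q$, on item $x$, reaches its deadline}
  \If{$a_q>s$}
    \State begin a new phase $p$, and set $s\gets d_q$, \ $j\gets0$, \ $A\gets A_p$
  \EndIf
  \State $j\gets j+1$ \label{line:first}
  \State $\ell\gets$ the largest integer with $2^\ell\le j$ and $w_x\le2^{-\ell}$
     \Comment{the \emph{level}}
  \State $C\gets\{i\in A: w_i\le2^{-\ell}\}$ \Comment{the \emph{candidates}}
  \State $F\gets$ the unit prefix of $C$ in the predicted order of the phase
  \State $R\gets$ the unit prefix of $C$ in the order of $L$
  \State transmit $\{x\}\cup F\cup R$, serving all pending requests on these items
  \State remove the transmitted items from $A$, and move $x$ to the front of $L$
     \label{line:last}
\EndWhen
\end{algorithmic}
\end{algorithm}

We write $C_\lambda,F_\lambda,R_\lambda$ for the sets computed by service
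$\lambda$. Let $N_p$ be the number of services in phase $p$, and let
$N=\sum_pN_p$.

\paragraph{Overview of analysis.}
A unit prefix has weight at most $2$, so every service costs at most $6$ and
\begin{equation}\label{eq:six}
  \ALG\le6N .
\end{equation}
It therefore suffices to count services. Section~\ref{sec:props} collects
properties that hold for arbitrary predictions. Section~\ref{sec:count} shows
that, for a target ratio $k$, we have $N=O(k\OPT+D)$, where $D$ is the number
of unsafe services. Section~\ref{sec:error} bounds $D$ in terms of the
prediction error. The parameter $k$ appears only in the analysis.

\subsection{Useful Properties}\label{sec:props}

\begin{definition}[Urgent items]
For an integer $k\ge1$, let $U^k_p$ be the set of items $i$ that are
transmitted in phase $p$ and satisfy $d_{S_{p,i}}<s_{p+k}$. Let
$W_k=\sum_pw(U^k_p)$. Note that $U^1_p\subseteq U^k_p$.
\end{definition}

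\begin{prop}\label{prop:basic}
The trigger of a service of phase $p$ is one of its candidates and belongs to
$U^1_p$. No item is transmitted twice in a phase, and transmitting $i$ in phase
$p$ serves all of $S_{p,i}$.
\end{prop}
\begin{proof}
Let $q$, on item $x$, trigger a service of phase $p$. By the phase rule
$a_q\le s_p$, so $q\in S_{p,x}$. Since $q$ is still pending, $x$ has not yet
been transmitted in this phase. So $x\in A$, and $x\in C$ by the choice of
$\ell$. Our rule for simultaneous deadlines ensures that every service at time
$s_{p+1}$ belongs to phase $p+1$. Hence $d_q<s_{p+1}$ and $x\in U^1_p$. Finally,
only items of $A$ are transmitted, their pending requests are served, and they
then leave $A$.
\end{proof}

\begin{prop}\label{prop:level}
Let $\lambda$ and $\mu$ be services of phase $p$ with the same level, where
$\lambda$ comes first, and let $y$ be the trigger of $\mu$. Then
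$w(F_\lambda)\ge1$ and $w(R_\lambda)\ge1$. Every item of $F_\lambda$ precedes
$y$ in the predicted order, and every item of $R_\lambda$ precedes $y$ in
$L_p$.
\end{prop}
\begin{proof}
We have $y\in C_\mu\subseteq C_\lambda$, and $\lambda$ does not transmit $y$.
So $F_\lambda$ and $R_\lambda$ are proper prefixes of $C_\lambda$ that end
before $y$. Within a phase only transmitted items are moved in $L$, so the
current list orders $C_\lambda$ in the same way as $L_p$.
\end{proof}

\paragraph{Lower bounds on $\OPT$.}
The first bound below, and the case $k=1$ of the third, follow~\cite{DFU26}.

\begin{lemma}\label{lem:opt}
For every phase $p$ and integer $k\ge1$,
\[
  P\le\OPT,\qquad 1+w(A_p)\le\OPT,\qquad W_k\le(k+1)\OPT .
\]
\end{lemma}
\begin{proof}
The request that begins phase $p$ is alive only within $(s_{p-1},s_p]$, so the
optimum makes a service in each of these $P$ disjoint intervals. The second
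bound holds because every requested item must be transmitted at least once.

For the third, fix an item $i$, and let $p_1<\dots<p_u$ be the phases $p$ with
$i\in U^k_p$. Put $\sigma_j=s_{p_j}$, with $\sigma_0=-\infty$ and
$\sigma_j=\infty$ for $j>u$. Consider $S=S_{p_j,i}$. Every request of $S$
arrived after $\sigma_{j-1}$, since for $j>1$ all earlier requests on $i$ were
served by the end of phase $p_{j-1}$. Also $d_S<s_{p_j+k}\le\sigma_{j+k}$. So
the optimum transmits $i$ during $(\sigma_{j-1},\sigma_{j+k})$. Any time lies
in at most $k+1$ of these $u$ intervals. Hence the optimum pays at least
$uw_i/(k+1)$ in ordering cost for $i$. Summing over $i$ proves the claim.
\end{proof}

The next bound handles instances with a small optimum.

\begin{lemma}\label{lem:crude}
$N\le2\OPT^2$.
\end{lemma}
\begin{proof}
Suppose that phase $p$ uses $m$ distinct levels. Then $N_p\ge2^{m-1}$, so
$m\le2^{m-2}+1\le N_p/2+1$. By Proposition~\ref{prop:level}, every service
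other than the last of its level has $w(F_\lambda)\ge1$. The sets $F_\lambda$
are disjoint subsets of $A_p$, so $N_p\le w(A_p)+m$. Therefore
$N_p\le2w(A_p)+2\le2\OPT$, and there are at most $\OPT$ phases.
\end{proof}

\subsection{Bounds in Terms of Unsafe Services}\label{sec:count}
Fix a power of two $k\ge2$ and a set $B$ of at most $k^2$ items. One should
think of $B$ as the items whose predictions cannot be trusted. A service of
level $\ell$ is \emph{high} if $2^\ell\ge k$, and \emph{low} otherwise. All
candidates of a high service have weight at most $1/k$. Independently of its
level, we call a service of phase $p$
\begin{itemize}
\item \emph{regular}, if its trigger is not in $B$;
\item a \emph{hit}, if its trigger is in $B$ and is among the first $2k^2$
  items of $L_p$;
\item a \emph{miss}, otherwise.
\end{itemize}
Let $\Nreg$ be the total number of regular services, and let $m_p$ be the
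number of distinct levels among the high services of phase $p$.

\begin{definition}[Unsafe services]\label{def:unsafe}
A high regular service $\lambda$ of phase $p$ is \emph{unsafe} if
\begin{enumerate}
\item[(i)] at least $k$ later regular services of phase $p$ have the same level
  as $\lambda$, and
\item[(ii)] $w(F_\lambda\setminus U^k_p)>1/2$.
\end{enumerate}
The items of $F_\lambda\setminus U^k_p$ are then \emph{wasted} by $\lambda$;
there are more than $k/2$ of them. Let $D_p$ be the number of unsafe services
in phase $p$, and let $D=\sum_pD_p$.
\end{definition}

\begin{lemma}\label{lem:phase}
Phase $p$ contains at most
\begin{enumerate}
\item[(a)] $k+k\,w(U^1_p)$ low services,
\item[(b)] $km_p+2w(U^k_p)+D_p$ high regular services, and
\item[(c)] $m_p+2k$ high hits.
\end{enumerate}
Moreover, $3km_p\le N_p/2+8k$.
\end{lemma}
\begin{proof}
(a) If the $j$th service is low, then $j<k$ or its trigger has weight more than
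$1/k$. The triggers are distinct items of $U^1_p$.

(b) At most $km_p$ high regular services violate condition (i). One that
satisfies (i) but not (ii) has $w(F_\lambda)\ge1$ by
Proposition~\ref{prop:level}, and so $w(F_\lambda\cap U^k_p)\ge1/2$. The sets
$F_\lambda$ are disjoint, so there are at most $2w(U^k_p)$ such services. The
rest are unsafe.

(c) Set aside the last high hit of each level. Any other high hit $\lambda$ is
followed by a hit of the same level. By Proposition~\ref{prop:level},
$R_\lambda$ has at least $k$ items, all among the first $2k^2$ items of $L_p$.
The sets $R_\lambda$ are disjoint, so there are at most $2k$ such hits.

For the last claim we may assume $m_p\ge1$. Some level $\ell$ of the phase then
satisfies $N_p\ge2^\ell\ge k2^{m_p-1}$. The claim follows because
$3m\le2^{m-2}+8$ for every integer $m\ge1$.
\end{proof}

The misses are bounded over the whole input. This is the only argument that
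uses the persistence of $L$ from one phase to the next.

\begin{lemma}\label{lem:miss}
There are at most $k^2+\Nreg$ misses.
\end{lemma}
\begin{proof}
Fix $x\in B$. Consider a miss with trigger $x$ in phase $p$ that is not the
first service triggered by $x$. The previous such service was in an earlier
phase, and it moved $x$ to the front of $L$. At least $2k^2$ items precede $x$
in $L_p$, and each of them has been a trigger since then. At least $k^2$ of
these lie outside $B$. So there are at least $k^2$ regular services between
these two consecutive services triggered by $x$. It follows that $x$ causes at
most $1+\Nreg/k^2$ misses. Summing over the at most $k^2$ items of $B$ gives
the bound.
\end{proof}

\begin{lemma}\label{lem:count}
$N\le50k\OPT+4D$.
\end{lemma}
\begin{proof}
If $\OPT\le k$, this follows from Lemma~\ref{lem:crude}, so assume $\OPT>k$. By
Lemma~\ref{lem:miss}, $N$ is at most $k^2+2\Nreg$ plus the number of hits. Each
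low service is counted at most twice in this expression. Lemma~\ref{lem:phase}
now gives
\begin{align*}
N&\le k^2+\sum_p\Bigl(2\bigl(k+k\,w(U^1_p)\bigr)
     +2\bigl(km_p+2w(U^k_p)+D_p\bigr)+m_p+2k\Bigr)\\
 &\le k^2+\sum_p(4k+3km_p)+2kW_1+4W_k+2D\\
 &\le k^2+12kP+N/2+2kW_1+4W_k+2D .
\end{align*}
By Lemma~\ref{lem:opt} we have $P\le\OPT$, $W_1\le2\OPT$ and $W_k\le2k\OPT$.
Also $k^2\le k\OPT$. Hence $N\le N/2+25k\OPT+2D$.
\end{proof}

\subsection{Bounding Unsafe Services in Terms of Prediction Error}\label{sec:error}

\begin{lemma}\label{lem:inv}
Let $\lambda$ be an unsafe service of phase $p$, and let $i$ be an item that it
wastes. Let $z$ be the request of $S_{p,i}$ with the earliest predicted
deadline. Let $q$, on item $y$, trigger a later service of phase $p$ with the
same level as $\lambda$. Then
\[
  \pd_z<\pd_q\qquad\text{and}\qquad d_q<s_{p+1}\le s_{p+k}\le d_z .
\]
In particular, $\{i,y\}$ is an edge of $G_{s_p}$.
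\end{lemma}
\begin{proof}
By Proposition~\ref{prop:level},
$\pd_z=\pd_{S_{p,i}}<\pd_{S_{p,y}}\le\pd_q$. Item $i$ is transmitted in phase
$p$ but is not in $U^k_p$, so $d_z\ge d_{S_{p,i}}\ge s_{p+k}$. The service
triggered by $q$ takes place at time $d_q<s_{p+1}$. Both requests are pending,
and hence alive, at time $s_p$.
\end{proof}

\paragraph{Item inversions.}
The bounds in $n$, $\eta$ and $H$ are special cases of one statement. It allows
a few items with arbitrary predictions, a few inversions for every other item,
and a limited number of further inversions.

\begin{theorem}\label{thm:struct}
Suppose that there is a set $B$ of $b$ items with the following property. For
every time $t$, the edges of $G_t$ that avoid $B$ can be split into a graph of
maximum degree at most $\Delta$ and at most $\eta'$ other edges. Then
\[
  N=O\bigl(1+b^{1/2}+\Delta^{1/2}+(\eta')^{1/3}\bigr)\cdot\OPT .
\]
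\end{theorem}
\begin{proof}
Let $k\ge2$ be the smallest power of two with $k^2\ge16(b+\Delta)$ and
$k^3\ge\eta'$. Apply Section~\ref{sec:count} with this $k$ and $B$.

Fix a phase $p$. Let $X_p$ be the number of edges $\{i,y\}$ of $G_{s_p}$ such
that $y$ is the trigger of a regular service of the phase and $i\notin U^k_p$.
Since $y\in U^k_p$, such an edge determines which endpoint is $i$. An unsafe
service wastes more than $k/2$ items and is followed by at least $k$ regular
services of its level. By Lemma~\ref{lem:inv}, it accounts for at least $k^2/2$
of these edges. Different services of the phase waste different items, so
$X_p\ge D_pk^2/2$.

On the other hand, there are at most $N_p$ choices of $y$, and none is in $B$.
Each has at most $b$ neighbors in $B$ and at most $\Delta$ neighbors in the
bounded-degree graph. So $X_p\le(b+\Delta)N_p+\eta'$. Summing over the phases,
\[
  D\le\frac2{k^2}\bigl((b+\Delta)N+\eta'P\bigr)\le\frac N8+2k\OPT .
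\]
Lemma~\ref{lem:count} gives $N\le58k\OPT+N/2$, that is, $N\le116k\OPT$.
\end{proof}

\paragraph{Request inversions.}
For $M$ we compare unsafe services in pairs, as~\cite{DFU26} does within a
phase. Because a wasted request stays alive for $k$ phases, we can compare
services from different phases as well.

\begin{theorem}\label{thm:req}
$N=O\bigl(1+(M/\OPT)^{1/4}\bigr)\cdot\OPT$.
\end{theorem}
\begin{proof}
Let $B=\emptyset$, and let $k\ge2$ be the smallest power of two with
$k^4\ge M/\OPT$. If $\OPT\le k$, then $N\le2k\OPT$ by Lemma~\ref{lem:crude}.
So assume $\OPT>k$. Divide the phases into windows of $k$ consecutive phases,
where the last window may be shorter. There are
$\lceil P/k\rceil\le2\OPT/k$ windows. Let $D^{(h)}$ be the number of unsafe
services in window $h$.

For an unsafe service $\lambda$, let $q_\lambda$ be the triggering request of
the next service with the same phase and level. Let $Z_\lambda$ contain, for
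each item wasted by $\lambda$, the request of its batch with the earliest
predicted deadline. The requests $q_\lambda$ are distinct. The sets $Z_\lambda$
are disjoint, because $\lambda$ serves $Z_\lambda$. Since $k$ is even,
$|Z_\lambda|\ge k/2+1$.

Take unsafe services $\lambda,\mu$ in the same window, possibly equal, with
$\pd_{q_\lambda}\le\pd_{q_\mu}$. Let $p$ be the phase of $\lambda$. The phase
of $\mu$ is at most $p+k-1$. So by Lemma~\ref{lem:inv}, every $z\in Z_\lambda$
satisfies
\[
  \pd_z<\pd_{q_\lambda}\le\pd_{q_\mu}
  \qquad\text{and}\qquad d_{q_\mu}<s_{p+k}\le d_z .
\]
At most one request of $Z_\lambda$ is on the same item as $q_\mu$. Hence
$q_\mu$ is inverted with at least $k/2$ requests of $Z_\lambda$. Each such
inversion determines $(\lambda,\mu)$, since $q_\mu$ is its request with the
earlier deadline. Window $h$ contains at least $(D^{(h)})^2/2$ such pairs
$(\lambda,\mu)$, so $\sum_h(D^{(h)})^2\le4M/k$. By Cauchy--Schwarz,
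\[
  D\le\sqrt{\frac{2\OPT}k\cdot\frac{4M}k}\le\sqrt8\,k\OPT .
\]
Lemma~\ref{lem:count} gives $N\le62k\OPT$.
\end{proof}

\subsection{Final Bound}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:six} it suffices to bound $N/\OPT$. We apply
Theorem~\ref{thm:struct} three times.
\begin{itemize}
\item Taking $B$ to be all items and $\Delta=\eta'=0$ gives $O(n^{1/2})$.
\item Taking $B=\emptyset$, $\Delta=0$ and $\eta'=\eta$ gives $O(\eta^{1/3})$.
\item Let $B$ be the set of items of degree more than $\sqrt H$ in $G$. Then
  $b\le2\sqrt H$, and taking $\Delta=\sqrt H$ and $\eta'=0$ gives $O(H^{1/4})$.
\end{itemize}
It remains to prove the bound in $M$. If $\OPT\le M^{1/5}$, then
$N/\OPT\le2M^{1/5}$ by Lemma~\ref{lem:crude}. Otherwise
$(M/\OPT)^{1/4}\le M^{1/5}$, and Theorem~\ref{thm:req} applies.
\end{proof}

\section{General Delay}\label{sec:delay}

\paragraph{Model.}
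Request $q$ now has a delay function $\delta_q:\mathbb R\to[0,\infty]$, and
serving it at time $t$ adds $\delta_q(t)$ to the cost. The function is
nondecreasing and left-continuous, is zero for $t\le a_q$, and tends to
infinity. Every request must be served. At time $t$ the algorithm sees the
right limit $\delta_q(t^+)$ for each pending request. When $q$ arrives, the
algorithm receives a predicted function $\tilde\delta_q$ of the same kind. A
deadline is the special case in which $\delta_q$ jumps from $0$ to $\infty$
just after $d_q$. We assume that all $w_i$ are positive. Items of weight zero
can be added to each of the opening services defined below and otherwise
ignored.

For a nonempty set $S$ of requests on item $i$, put
$\delta_S=\sum_{q\in S}\delta_q$. The \emph{due time} of $S$ is
\[
  d_S=\min\{t:\delta_S(t^+)\ge w_i\}.
\]
Thus $\delta_S(t)\le w_i$ for $t\le d_S$, and $\delta_S(t)\ge w_i$ for $t>d_S$.
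Define $\pd_S$ in the same way from the predicted functions, and break ties
between items by a fixed order.

\begin{definition}[Inversions for delay]
A set $S$ is \emph{alive} at time $t$ if all of its requests have arrived by
time $t$ and $t\le d_S$. Sets $S,S'$ on different items are \emph{inverted} if
$d_S<d_{S'}$ and $\pd_S>\pd_{S'}$. The graphs $G,G_t$ and the numbers $H,\eta$
are defined as in Section~\ref{sec:prelim}, with sets in place of requests.
\end{definition}

Exact predictions have no inversions. On a deadline instance, $d_S$ and $\pd_S$
have their earlier meanings, and the graphs $G$ and $G_t$ are unchanged.
Indeed, inverted requests are inverted singletons. Conversely, if $S,S'$ are
inverted, then the request of $S$ with the earliest deadline is inverted with
the request of $S'$ with the earliest prediction. These two requests are alive
whenever both sets are.

\paragraph{Algorithm description.}
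Put $s_0=-\infty$. Phase $p$ begins at the first time $s_p$ for which
\[
  \sum_{q:\,a_q>s_{p-1}}\delta_q(s_p^+)\ge1 .
\]
This is the classical rule for TCP acknowledgment~\cite{DGS01}. Batches, the
sets $A_p$ and $U^k_p$, and the predicted order are defined as before. A
transmission of $i$ in phase $p$ now serves exactly the batch $S_{p,i}$. Later
arrivals therefore remain pending, and the algorithm can detect $s_{p+1}$.

At time $s_p$, an \emph{opening service} transmits every item $i\in A_p$ with
$d_{S_{p,i}}\le s_p$. We then set $j=0$ and let $A$ be the rest of $A_p$.
Whenever the batch of some $x\in A$ becomes due at a time strictly before
$s_{p+1}$, we run lines~\ref{line:first}--\ref{line:last} of
Algorithm~\ref{alg} with trigger $x$. Simultaneous due times are handled one at
a time. The counts $N_p$ and $N$ include only these triggered services. Every
request arrives by time $s_P$ and every due time is finite, so all requests are
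served.

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
We first show that Theorem~\ref{thm:struct} remains true. Its proof uses the
model only through Propositions~\ref{prop:basic} and~\ref{prop:level},
Lemma~\ref{lem:opt}, and the last sentence of Lemma~\ref{lem:inv}.
Proposition~\ref{prop:basic} holds for triggered services by construction, and
Proposition~\ref{prop:level} has the same proof.

Consider Lemma~\ref{lem:opt}. For each $p$, the optimum either makes a service
in $(s_{p-1},s_p]$ or pays delay at least $1$ on the requests that arrive in
this interval. Hence $P\le\OPT$. The second bound is unchanged. In the proof of
the third, the optimum either transmits $i$ during
$(\sigma_{j-1},\sigma_{j+k})$ or serves all of $S=S_{p_j,i}$ after time $d_S$.
In the latter case it pays delay at least $w_i$ on $S$. These batches are
disjoint, because the algorithm serves each of them in its own phase. So $W_k$
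is at most $k+1$ times the item cost of the optimum, plus its delay cost. This
is at most $(k+1)\OPT$.

In the setting of Lemma~\ref{lem:inv}, we have
\[
  \pd_{S_{p,i}}<\pd_{S_{p,y}}\qquad\text{and}\qquad
  s_p<d_{S_{p,y}}<s_{p+1}\le d_{S_{p,i}} .
\]
The two batches are thus inverted and alive at $s_p$, so $\{i,y\}$ is an edge
of $G_{s_p}$. Theorem~\ref{thm:struct} follows. As in Section~\ref{sec:final},
we get $N=O(\min(n^{1/2},\eta^{1/3},H^{1/4}))\cdot\OPT$.

It remains to bound the cost. The items in the opening service of phase $p$
belong to $U^1_p$. So the total ordering cost is at most $6N+P+W_1$, of which
at most $5N+W_1$ is item cost.

A batch on item $i$ that is served by a triggered service is not past its due
time, so its delay is at most $w_i$. Now consider a batch on $i$ that is served
by the opening service of phase $p$. Its requests that arrived by time
$s_{p-1}$, if any, form the batch $S_{p-1,i}$. That batch was not served in
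phase $p-1$, so its due time is at least $s_p$ and its delay is at most $w_i$.
The remaining requests arrived after $s_{p-1}$. By the choice of $s_p$ and
left-continuity, their delay at time $s_p$, summed over all items, is at most
$1$. The total delay is therefore at most the item cost plus $P$. Altogether,
\[
  \ALG\le11N+2P+2W_1\le11N+6\OPT .
\]
Optimality follows from Theorem~\ref{thm:lb}, since deadlines are a special
case with the same $\eta$ and $H$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $k=\lfloor\min(n^{1/2},\eta^{1/3},H^{1/4},M^{1/5})\rfloor\ge1$. It suffices
to force a ratio of $k/8$. All items have weight $1/k$, and only the items
$1,\dots,k^2$ are requested.

\paragraph{Construction.}
There are $T\ge k$ rounds. For $r=0,\dots,T-1$, round $r$ is the interval
$[t_r,t_{r+1})$, where $t_r=r(k+1)$. At time $t_r$ one request arrives on each
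item $i\le k^2$, with predicted deadline
\[
  t_T+(T-r)k^2+i .
\]
All predictions lie after $t_T$, and later rounds have earlier predictions.
Independently in each round, choose a uniformly random sequence
$x_1,\dots,x_k$ of distinct items from $\{1,\dots,k^2\}$. The request on $x_j$
is \emph{early}, and has deadline $t_r+j$. The deadline of every other request
equals its prediction.

\paragraph{Inversions.}
Suppose that $q,q'$ are inverted, with $d_q<d_{q'}$. Then $q$ is early, since
otherwise both deadlines would lie after $t_T$ and be predicted exactly. Let
$r$ be the round of $q$. Since $\pd_{q'}<\pd_q$, request $q'$ arrives in round
$r$ or later. If both are alive at some time, then that time is in round $r$,
and so $q'$ also arrives in round $r$. Hence at any time at most
$k\cdot k^2\le\eta$ inverted pairs are alive. There are at most $k^4\le H$
pairs of requested items. The total number of inverted pairs is at most
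$(kT)(k^2T)$, which is $k^5\le M$ when $T=k$.

\paragraph{Offline cost.}
Serve the early requests of each round when they arrive, and serve everything
else at time $t_T$. This shows that $\OPT\le2T+k+1\le4T$.

\paragraph{Online cost.}
Fix the random bits of the algorithm, and consider round $r$. Let $Y$ be the
set of items transmitted in the round, and let $y=\E|Y|$. Let $Y_j\subseteq Y$
be the set of items transmitted during $[t_r,t_r+j)$. This set is determined by
the earlier rounds and by $x_1,\dots,x_{j-1}$, even if all deadlines are
revealed as they pass. Given this information, $x_j$ is uniform over at least
$k^2-k+1\ge k^2/2$ items. Therefore $\Pr[x_j\in Y_j]\le2y/k^2$. If
$x_j\notin Y_j$, the algorithm must make a service at time $t_r+j$. The
expected cost of the round is thus at least
\[
  \frac yk+\max\Bigl(0,\ k-\frac{2y}k\Bigr)
  \ \ge\ \frac yk+\frac12\Bigl(k-\frac{2y}k\Bigr)=\frac k2 .
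\]
Sum over the rounds and average over the random bits. Some instance in the
support then has $\E[\ALG]\ge Tk/2\ge(k/8)\OPT$. Taking $T=k$ completes the
proof.
\end{proof}

If $M$ is unrestricted, then $T$ can be arbitrarily large. So the lower bound
in $n$, $\eta$ and $H$ holds even when an additive constant is allowed. The
proof also bounds the number of inverted \emph{requests} alive at once, a
fourth measure defined in~\cite{DFU26}. That measure is at least $\eta$, so its
optimal exponent is also $1/3$.

\section{Conclusions and Future Work}
The competitive ratio of nonclairvoyant JRP-D with predictions is
$\Theta(\min(n^{1/2},\eta^{1/3},H^{1/4},M^{1/5}))$. Neither randomization nor
hindsight about served requests improves it by more than a constant factor,
whereas memory improves the dependence on $H$ polynomially. The first three
terms are also tight for general delay.

We have not optimized constants, and it would be interesting to know how close
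to $2$ the ratio on perfect predictions can be while keeping these guarantees.
The extensions to Cardinality JRP~\cite{CKU22} and Multi-Level Aggregation
proposed in~\cite{DFU26} remain open. Our analysis relies on every service
having the same cost up to a constant factor, which fails in those problems.

\end{document}
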